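# Expansion law and Feynman-Onsager correction for a vortex lattice in an interacting, decaying quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex lattice imprinted in an untrapped polariton fluid spreads and turns slightly faster than the Feynman-Onsager relation predicts. This motion has been described by a law with two fitted parameters. We derive it from the damped Gross-Pitaevskii equation, with no fitted parameter and with errors that are uniform in time. For a flat envelope, the Feynman-Onsager relation holds exactly for every interaction strength and loss rate. For a Gaussian beam covering $1/\epsilon$ vortices, a problem on one unit cell gives the trajectory of each simple vortex with relative error $O(\epsilon^2)$. For lowest-Landau-level cores we solve this problem in closed form, to first order in the interaction and for any loss rate. The mean-field pressure accelerates the lattice but does not affect the deviation from the Feynman-Onsager relation. Excitation of the cores makes that deviation time dependent for every nonzero interaction.

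---

A superfluid imitates solid-body rotation by filling itself with quantized vortices. If each vortex occupies an area $d^2$, the lattice turns at the Feynman-Onsager frequency $\Omega=h/(2md^2)$ [1]. Density gradients correct this rule. At equilibrium the correction is known for small cores [2] and in the lowest Landau level [3], and the deformation of the rapidly rotating ground state has recently been treated rigorously [4].

Polariton fluids [5] allow the rule to be tested away from equilibrium. Panico *et al.* [6] imprinted a square lattice with a laser pulse and followed the vortices while the fluid expanded and decayed. They fitted the spacing and the orientation with

$$
d(t)=d_0\sqrt{1+(at/d_0^2)^2},\qquad \theta(t)=b\arctan(at/d_0^2). \tag{1}
$$

This implies a constant product $d^2\dot\theta=ab$, which they found to exceed $a_0=h/2m$. They attributed the excess to the Magnus drift of vortices in the beam envelope [7], and obtained $a$ and $b$ from fits to data and simulations.

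Equation (1) is known to be exact in two situations. One is a noninteracting lowest-Landau-level state, that is, a holomorphic function times a Gaussian [8,9]. The other is a lossless condensate released from a stationary state of a rotating trap [10]. Periodic lattices have also been studied at equilibrium for all couplings [11], and dynamically within the lowest Landau level [12]. For a single vortex, higher Landau levels are known to affect the velocity [13]. None of these results covers an imprinted lattice that interacts, decays and has nonstationary cores.

In this Letter, we derive the vortex trajectories in that situation. We combine the lens transformation [10,14] with a two-scale expansion [15]. The transformation maps the whole evolution onto half a cyclotron period, so the expansion can be controlled up to $t=\infty$. All proofs are in the Supplementary Material.

We start from the model used in Ref. [6],

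$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+g|\psi|^2-\frac{i\hbar\Gamma}{2}\Big]\psi,\qquad g,\Gamma\ge0. \tag{2}
$$

The vortices initially form a square or triangular lattice $\Lambda$ with cell area $d_0^2$. We set $\hbar=m=\Omega_0=1$, where $\Omega_0=a_0/d_0^2$, so that the cell area is $\pi$. With $z=x+iy$, the initial state is

$$
\psi(z,0)=e^{-|z|^2/2W^2}\phi(z),\qquad \epsilon=\frac{d_0^2}{\pi W^2}. \tag{3}
$$

Here $\phi$ is any smooth vortex-lattice wave function with the symmetries (S1). In particular, the core profile is arbitrary.

The substitution

$$
\psi=\frac{1}{\sqrt{1+t^2}}\exp\Big[\frac{it|z|^2}{2(1+t^2)}-\frac{\Gamma t}{2}\Big]\Phi(w,\tau),\qquad w=\frac{z}{1+it},\quad \tau=\arctan t, \tag{4}
$$

turns Eq. (2) into the equation of a fluid in a uniform magnetic field,

$$
i\partial_\tau\Phi=H\Phi+G(\tau)|\Phi|^2\Phi,\qquad G(\tau)=g\,e^{-\Gamma\tan\tau},\qquad 0\le\tau\le\pi/2. \tag{5}
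$$

Here $w=w_1+iw_2$, $H=\Pi^2/2$ and $\Pi=(-i\partial_1+w_2,\,-i\partial_2-w_1)$.

For a flat envelope, $\epsilon=0$, Eq. (5) preserves the symmetries of $\phi$, and these force $\Phi$ to vanish at every site $R\in\Lambda$. The zeros therefore follow

$$
z_R(t)=(1+it)R \tag{6}
$$

exactly, whatever $g$, $\Gamma$ and the core profile. This is Eq. (1) with $a=a_0$ and $b=1$. Interactions alone neither speed up the lattice nor violate the Feynman-Onsager relation.

To include the envelope, consider three functions on one unit cell:

$$
\begin{aligned}
i\partial_\tau u&=Hu+G|u|^2u, & u|_{\tau=0}&=\alpha\phi,\\
i\partial_\tau S&=\mathcal LS, & S|_{\tau=0}&=\alpha\phi,\\
i\partial_\tau V&=\mathcal LV-i\Pi_1S, & V|_{\tau=0}&=0,
\end{aligned}\tag{7}
$$

where $\mathcal Lv=Hv+G(2|u|^2v+u^2\bar v)$. Let $c(\tau)=\partial_wu(0,\tau)$ be the slope at the core, and define $\zeta(\tau;\alpha)=V(0,\tau)/c(\tau)$. Our main result is

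$$
\boxed{\,z_R(t)=(1+it)R\,\big[1+\epsilon\,\zeta(\tau;\alpha_R)+O(\epsilon^2)\big],\qquad \alpha_R=e^{-|R|^2/2W^2}.\,} \tag{8}
$$

It holds as $\epsilon\to0$ for any fixed $g$, $\Gamma$ and $\phi$. The error is uniform over $0\le t<\infty$ and over all sites within a fixed multiple of $W$, and it may be differentiated in $\tau$. The only further hypothesis is that the cores remain simple zeros: $c\ne0$ on $[0,\pi/2]$ for the amplitudes $\alpha$ concerned. Otherwise Eq. (8) holds on any closed time interval that ends before $c$ first vanishes.

Near the beam centre $\alpha_R=1+O(\epsilon)$, so all sites are multiplied by the same complex number. This explains why the lattice keeps its shape. Farther out, Eq. (8) gives its distortion. Writing $z_R/R=(d/d_0)e^{i\theta}$, we obtain the corrected Feynman-Onsager relation

$$
d^2\dot\theta=\frac{h}{2m}\big[1+\epsilon\chi(\tau)+O(\epsilon^2)\big],\qquad \chi=\operatorname{Im}(\zeta'+2i\zeta). \tag{9}
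$$

Three properties of the Magnus coefficient $\chi$ hold for every core profile.

First, for $g=0$ one has $\zeta=\zeta_0\equiv(1-e^{-2i\tau})/2$ and $\chi=1$. To this order, Eq. (1) then holds with $a=a_0(1+\epsilon)$ and $b=1$, as in Refs. [8,9] but without their restriction on the cores.

Second, the mean-field pressure drops out of $\chi$ at any coupling. The gradient of the accumulated blueshift enters $S$ as a term $i\vartheta(\tau)u$ with real $\vartheta$. Its contribution to $\zeta$ obeys $\zeta'+2i\zeta=-\vartheta$. It thus changes $d$ and $\theta$, but not the product $d^2\dot\theta$.

Third, for any $g$ and $\Gamma$,

$$
\chi=1+8g|c(0)|^2t^2+O(t^3). \tag{10}
$$

The product $d^2\dot\theta$ is therefore not constant in an interacting imprinted lattice, and Eq. (1) already fails at order $\epsilon$.

A related statement needs no expansion in $\epsilon$ and also covers finite lattices. For any smooth initial state, the initial velocity and acceleration of a simple vortex are independent of $g$ and $\Gamma$. In Eq. (1) these two quantities fix $a$ and $b$. Coupling-dependent values of $a$ and $b$ can thus only be effective parameters. This does not conflict with Ref. [10], where the initial state itself depends on $g$.

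The cell problem can be solved explicitly for the lowest-Landau-level profile $\phi\propto\sigma(z)e^{-|z|^2/2}$, where $\sigma$ is the Weierstrass function of $\Lambda$. Let $\bar n$ be the local initial density averaged over a cell. Put $\mu=g\bar n/\hbar\Omega_0$ and $\mu(s)=\mu e^{-\Gamma\tan s}$. For small $\mu$ the condition $c\neq0$ is automatic, and

$$
\zeta(\tau)=\zeta_0(\tau)-i\int_0^\tau\mu(s)\big[1-e^{-2i(\tau-s)}\big]K(\tau-s)\,ds+O(\mu^2), \tag{11}
$$

$$
K(s)=\sum_{R\in\Lambda}e^{-|R|^2}\sigma'(Re^{-2is})=\sum_{n\ge0}K_ne^{-2ins}. \tag{12}
$$

The constant term $K_0=\beta$ is the Abrikosov ratio, equal to $1.180$ for the square lattice and $1.160$ for the triangular one. It describes the pressure. The other terms describe excitation of the cores to Landau level $n$. For the square lattice the leading ones are $K_4=-0.564$, $K_8=-0.589$ and $K_{12}=-0.028$. Only these core terms change the Magnus coefficient:

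$$
\chi(\tau)=1+2\sum_{n>0}K_n\int_0^\tau\mu(\tau-s)\big[(n-1)\sin2ns-n\sin2(n+1)s\big]ds+O(\mu^2). \tag{13}
$$

To compare with Eq. (1), we define $a$ and $b$ by the long-time limits $d\simeq at/d_0$ and $\theta\to b\pi/2$. Without loss, the lattice sums can be done exactly. Up to $O(\epsilon\mu^2)+O(\epsilon^2)$,

$$
\frac{a}{a_0}=1+\epsilon(1+\mu),\qquad b=1-\epsilon\beta\mu,\qquad \lim_{t\to\infty}\frac{d^2\dot\theta}{a_0}=1+\epsilon(1+2\mu). \tag{14}
$$

The first two relations give the trends reported in Ref. [6]: repulsion raises $a$ and lowers $b$. They also give $ab/a_0=1+\epsilon[1-(\beta-1)\mu]$. Interactions therefore lower $ab$ while raising the late-time value of $d^2\dot\theta$, although Eq. (1) identifies the two.

At intermediate times the interaction correction changes sign. For the lossless square lattice, to first order in $\mu$:

| $\Omega_0t$ | $0$ | $1$ | $\sqrt3$ | $\infty$ |
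|---|---|---|---|---|
| $\chi$ | $1$ | $1+\mu$ | $\approx1-0.7\mu$ | $1+2\mu$ |

Loss can even reverse the effect of repulsion on $a$. For large $\Gamma$, the term linear in $g$ in $a/a_0$ is $-8\epsilon g|c(0)|^2/\Gamma^2$.

We do not claim a quantitative fit to the data of Ref. [6]. There $\mu$ is roughly 5 to 25, beyond the range of Eq. (11). One would have to integrate Eq. (7) numerically, which we have not done, and $\epsilon\mu$ need not be small. Moreover, those lattices are finite patches, whereas Eq. (3) assumes that the lattice fills the beam.

In summary, the Feynman-Onsager relation is exact in a uniform expanding lattice, and its leading violation in a finite beam is determined by one unit cell at any interaction strength and loss rate. The envelope supplies a universal Magnus term, the pressure supplies none, and the cores supply a time-dependent one. Tracking $d^2\dot\theta$ in time would therefore probe the internal dynamics of the cores. The regime in which $\epsilon\mu$ is of order one, and the role of the lattice edge, remain open.

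---

# Supplementary Material

## Configurations

Let $q=4$ for the square lattice and $q=6$ for the triangular one, and put $\omega=e^{2\pi i/q}$. We assume

$$
\phi(w+R)=p_R\,e^{i\operatorname{Im}(\bar Rw)}\phi(w),\qquad \phi(\omega w)=\omega\phi(w), \tag{S1}
$$

where $p_R=1$ if $R/2\in\Lambda$ and $p_R=-1$ otherwise. We call a function *magnetic-periodic* if it obeys the first condition. This property is preserved by $\Pi_1$, $\Pi_2$ and the cubic term.

For these two lattices, rotational symmetry and Legendre's relation [16] give

$$
\sigma(w+R)=p_R\,e^{\bar R(w+R/2)}\sigma(w). \tag{S2}
$$

Hence $\phi_L=\sigma(w)e^{-|w|^2/2}$ satisfies (S1). So does its product with any smooth positive function having the symmetries of $\Lambda$, which allows arbitrary core profiles.

The second condition in (S1) makes a function odd. It also excludes a term $\bar w$ from the Taylor series at the origin, because $\omega^2\ne1$.

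## Methods

**Lens transformation.** The factor $e^{-\Gamma t/2}$ in Eq. (4) replaces $g$ by $ge^{-\Gamma t}$. The dilation by $\lambda=\sqrt{1+t^2}$, with its quadratic phase and $d\tau=dt/\lambda^2$, adds the potential $\lambda^3\ddot\lambda|w|^2/2=|w|^2/2$ [10,14]. The rotation by $\tau=\arg(1+it)$ adds $-L_z$. Since $H=-\nabla^2/2+|w|^2/2-L_z$, we obtain Eq. (5). The function $G$ is smooth, nonnegative and nonincreasing on the closed interval $[0,\pi/2]$.

**Norms.** Let $\Psi(w,Y)$ be magnetic-periodic in $w$, with $Y\in\mathbb R^2$. Define $\|\Psi\|_k$ as the sum of the $L^2(\text{cell}\times\mathbb R^2)$ norms of all products of at most $k$ operators $\Pi_j$, $\partial_{Y_j}$ applied to $\Psi$. This is equivalent to the usual Sobolev norm in four dimensions. For $k\ge3$ it therefore controls the supremum, and $\|f_1f_2\bar f_3\|_k\le C\prod_j\|f_j\|_k$.

Set $P=-i\nabla_Y$ and $H_\eta=(\Pi+\eta P)^2/2$. From $[\Pi_1,\Pi_2]=2i$ we get

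$$
[H_\eta,\Pi_1]=-2i(\Pi_2+\eta P_2),\qquad [H_\eta,\Pi_2]=2i(\Pi_1+\eta P_1),\qquad [H_\eta,P]=0 .
$$

Conjugation by the unitary $e^{-iH_\eta\tau}$ thus maps $\Pi$ and $P$ to bounded linear combinations of themselves. Consequently $e^{-iH_\eta\tau}$ is bounded in each norm $\|\cdot\|_k$, uniformly for $|\eta|\le1$ and $|\tau|\le\pi/2$. The same argument applies to $e^{-iH\tau}$ on the cell.

**Cell problem.** The first equation in (7) has a unique local smooth magnetic-periodic solution. Its mass is conserved. Its energy $\frac12\int(|\Pi u|^2+G|u|^4)$ has derivative $\frac12G'\int|u|^4\le0$. Hence $u$ is bounded in $H^1$.

In two dimensions an $H^1$ bound implies $\|u\|_\infty^2\le C\ln(e+\|u\|_{H^2})$ [17]. Together with $\||u|^2u\|_{H^k}\le C\|u\|_\infty^2\|u\|_{H^k}$ and Gronwall's inequality, this excludes blow-up. So $u$ is smooth on $[0,\pi/2]$ and depends smoothly on $\alpha$ and $g$. Note that $S=\alpha\partial_\alpha u$.

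By uniqueness, $u$ retains both symmetries (S1). It is therefore odd and vanishes on $\Lambda$, which proves Eq. (6). Near the origin, $u=c(\tau)w+O(|w|^3)$.

## Two-scale expansion

Put $\eta=\sqrt\epsilon=1/W$ and $F(Y)=e^{-|Y|^2/2}$. Consider

$$
i\partial_\tau\Psi=H_\eta\Psi+G|\Psi|^2\Psi,\qquad \Psi|_{\tau=0}=F(Y)\phi(w). \tag{S3}
$$

By the chain rule, $\Phi(w,\tau)=\Psi(w,\eta w,\tau)$ solves Eq. (5) with the data (3). By Sobolev's inequality it is bounded and square integrable. Solutions in that class are unique, so it suffices to study (S3).

Define $\Psi_0=u(w,\tau;\alpha=F(Y))$. For $j=1,2$, let $\Psi_j$ vanish at $\tau=0$ and solve

$$
\begin{aligned}
i\partial_\tau\Psi_1&=\mathcal L\Psi_1-i\Pi\cdot\nabla_Y\Psi_0,\\
i\partial_\tau\Psi_2&=\mathcal L\Psi_2-i\Pi\cdot\nabla_Y\Psi_1-\tfrac12\nabla_Y^2\Psi_0+G\big(2|\Psi_1|^2\Psi_0+\Psi_1^2\bar\Psi_0\big).
\end{aligned}\tag{S4}
$$

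All norms of $\Psi_0$ are finite, since $u$ is smooth in $\alpha$ and vanishes at $\alpha=0$. The equations (S4) are linear and $\mathcal L-H$ is bounded in each norm, so the same holds for $\Psi_1$ and $\Psi_2$.

The sum $\Psi_0+\eta\Psi_1+\eta^2\Psi_2$ satisfies (S3) up to a residual $O(\eta^3)$ in every norm. Let $\Delta$ be its difference from the exact solution. As long as $\|\Delta\|_k\le1$, with $k\geq3$, Duhamel's formula gives

$$
\|\Delta(\tau)\|_k\le C\eta^3+C\int_0^\tau\|\Delta(s)\|_k\,ds .
$$

For small $\eta$ the solution therefore exists on $[0,\pi/2]$, and

$$
\Psi=\Psi_0+\eta\Psi_1+\eta^2\Psi_2+O(\eta^3). \tag{S5}
$$

The estimate holds with any fixed number of derivatives in $w$ and $Y$. By the equations, it also holds with a derivative in $\tau$.

We now locate the vortex near a site $R$. Put $X=\eta R$ and $w=R+v$. By magnetic periodicity, $\Phi$ vanishes exactly when $\Psi(v,X+\eta v,\tau)=0$.

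Equation (S4) shows that $\Psi_0$ and $\Psi_2$ are odd in $w$, while $\Psi_1$ is even. With $v=\eta y$, Eq. (S5) then gives

$$
\eta^{-1}\Psi(\eta y,X+\eta^2y,\tau)=c\,y+\Psi_1(0,X,\tau)+O(\eta^2), \tag{S6}
$$

together with its derivatives, for bounded $y$ and $X$. Here $c$ is evaluated at $\alpha=F(X)=\alpha_R$. If $c\ne0$, the implicit function theorem yields a simple zero of charge $+1$ at

$$
v=-\eta\,\Psi_1(0,X,\tau)/c+O(\eta^3).
$$

Finally, $\nabla_Y\Psi_0=-YS$. Hence $\Psi_1=-Y_1V_1-Y_2V_2$, where $V_j$ solves the last equation of (7) with source $-i\Pi_jS$ and depends on $Y$ only through $|Y|$. Viewing $X$ as a complex number, $\Psi_1(0,X,\tau)$ is thus a combination of $X$ and $\bar X$.

Equation (S3) has the symmetry $\Psi(\omega w,\omega Y)=\omega\Psi(w,Y)$, and so does each $\Psi_j$. This removes the $\bar X$ term, leaving $\Psi_1(0,X,\tau)=-XV(0,\tau)$. The same symmetry gives $v=0$ at $X=0$. Since the remainder is controlled with its $X$ derivative, it is $O(\eta^3|X|)$. Therefore

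$$
v=\epsilon R\,\zeta+O(\epsilon^2|R|),
$$

which is Eq. (8).

## Feynman-Onsager relation

Up to $O(\epsilon^2)$, Eq. (8) gives

$$
d^2=d_0^2(1+t^2)(1+2\epsilon\operatorname{Re}\zeta),\qquad \theta=\tau+\epsilon\operatorname{Im}\zeta .
$$

With $\dot\tau=1/(1+t^2)$, this proves Eq. (9). It also gives

$$
a/a_0=1+\epsilon\operatorname{Re}\zeta(\pi/2),\qquad b=1+(2\epsilon/\pi)\operatorname{Im}\zeta(\pi/2). \tag{S7}
$$

Introduce $A=\partial_{\bar w}+w/2$ and $A^\dagger=-\partial_w+\bar w/2$. Then $[A,A^\dagger]=1$, $H=2A^\dagger A+1$ and $-i\Pi_1=A^\dagger-A$. Any function $f$ with the rotational symmetry (S1) satisfies

$$
Af(0)=0,\qquad A^\dagger f(0)=-\partial_wf(0). \tag{S8}
$$

**Linear case.** Define $M(\tau)=-\zeta_0A^\dagger-\bar\zeta_0A$. Since $i\zeta_0'-2\zeta_0=-1$, every solution of $i\partial_\tau f=Hf$ obeys

$$
(i\partial_\tau-H)(Mf)=(A^\dagger-A)f. \tag{S9}
$$

For $g=0$ we have $S=u$, so $V=Mu$. Equation (S8) then gives $\zeta=\zeta_0$ and $\chi=1$.

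**Pressure.** For complex $\xi$, define

$$
D_\xi=\bar\xi A-\xi A^\dagger=\xi\partial_w+\bar\xi\partial_{\bar w}+(\bar\xi w-\xi\bar w)/2 .
$$

This is a real directional derivative plus an imaginary multiplier. Therefore

$$
D_\xi(|u|^2u)=2|u|^2D_\xi u+u^2\,\overline{D_\xi u}. \tag{S10}
$$

Let $\xi$ depend on $\tau$, and put $J=\xi'+2i\xi$. Using (S10) and the equation for $u$,

$$
(i\partial_\tau-\mathcal L)D_\xi u=-iJA^\dagger u+i\bar JAu .
$$

For real $J=-\vartheta$, the right-hand side equals $(A^\dagger-A)(i\vartheta u)$. A term $i\vartheta u$ in $S$ thus contributes $D_\xi u$ to $V$, with $\xi(0)=0$. By (S8) it contributes $\xi$ to $\zeta$, and hence $\operatorname{Im}J=0$ to $\chi$. This exact response is the cyclotron mode of Kohn's theorem [18].

## Short times

In Taylor series about a zero, give weight 1 to each space coordinate and weight 2 to time. Suppose that $f$ vanishes at time zero and that $(i\partial_\tau-H)f$ contains only weights $\ge k$. Induction on the power of $\tau$ shows that $f$ contains only weights $\ge k+2$. Its leading part is found by replacing $H$ with $-2\partial_w\partial_{\bar w}$. The same holds for the free equation in the laboratory frame.

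First take any smooth initial state with a simple zero, and remove the factor $e^{-\Gamma t/2}$, which does not move zeros. The cubic term has weight at least 3. The difference from the linear solution therefore has weight at least 5, and it vanishes at $t=0$. At a distance $O(t)$ from the initial zero, this difference is $O(t^3)$. The two vortex trajectories thus differ by $O(t^3)$, as claimed in the main text.

For Eq. (7), write $c_0=c(0)$ and $\gamma=g|c_0|^2c_0$. Let $\delta$ denote the difference from the case $g=0$. At leading weight $u=c_0w$ and $V=i\tau c_0$, and

$$
\delta u=-i\gamma(\tau w^2\bar w+2i\tau^2w),\qquad \delta S=3\,\delta u .
$$

The equation for $\delta V$ at leading weight is then

$$
(i\partial_\tau+2\partial_w\partial_{\bar w})\,\delta V=\gamma\,(8i\tau w\bar w+2i\tau w^2-6\tau^2),
$$

with solution

$$
\delta V=\gamma\big(4\tau^2w\bar w+\tau^2w^2+\tfrac{14i}{3}\tau^3\big).
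$$

Since $\delta c=2\gamma\tau^2$ at leading order,

$$
\delta\zeta=\frac{\delta V(0)-i\tau\,\delta c}{c_0}+O(\tau^4)=\frac{8i}{3}g|c_0|^2\tau^3+O(\tau^4).
$$

Substitution in Eq. (9) proves Eq. (10).

## Weak interactions

Take $\phi\propto\phi_L$, so that $A\phi=0$, and expand Eq. (7) in $g$. The remainder is $O(g^2)$ by smooth dependence on $g$. At zeroth order,

$$
u^{(0)}=\alpha e^{-i\tau}\phi,\qquad c^{(0)}=c_0e^{-i\tau}\neq0,\qquad V^{(0)}=Mu^{(0)}=D_{\zeta_0}u^{(0)} .
$$

Put $N=|u^{(0)}|^2u^{(0)}$ and $U(s)=e^{-iHs}$. At first order,

$$
u^{(1)}=-i\int_0^\tau G(s)\,U(\tau-s)N(s)\,ds,\qquad S^{(1)}=3u^{(1)} .
$$

By (S10), the interaction term in the equation for $V$ is $G\,D_{\zeta_0}N$. By (S9), the response to $S^{(1)}$ is generated by $M$. Hence

$$
V^{(1)}=-i\int_0^\tau G(s)\big[U(\tau-s)D_{\zeta_0(s)}+3M(\tau-s)U(\tau-s)\big]N(s)\,ds .
$$

We evaluate this at $w=0$, using (S8) and the identities

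$$
U(s)A^\dagger=e^{-2is}A^\dagger U(s),\qquad U(s)A=e^{2is}AU(s),\qquad \zeta_0(s)e^{-2i(\tau-s)}=\zeta_0(\tau)-\zeta_0(\tau-s).
$$

With $\kappa(\tau,s)=\partial_w[U(\tau-s)N(s)](0)$, the result is

$$
V^{(1)}(0)=-i\int_0^\tau G\,[\zeta_0(\tau)+2\zeta_0(\tau-s)]\,\kappa\,ds,\qquad c^{(1)}=-i\int_0^\tau G\,\kappa\,ds .
$$

The term proportional to $\zeta_0(\tau)$ cancels in the ratio $V(0)/c$, leaving

$$
\zeta=\zeta_0-2i\int_0^\tau G(s)\,\zeta_0(\tau-s)\,\frac{\kappa(\tau,s)}{c^{(0)}(\tau)}\,ds+O(g^2). \tag{S11}
$$

It remains to compute $\kappa$. For complex $\xi$ we have $e^{\xi A^\dagger}\phi_L=\sigma(w-\xi)e^{\xi\bar w-|w|^2/2}$. Equation (S2) then gives

$$
e^{R\bar w-\bar Rw}\phi_L=p_R\,e^{-|R|^2/2}\,e^{RA^\dagger}\phi_L. \tag{S12}
$$

The functions $e^{R\bar w-\bar Rw}$, $R\in\Lambda$, are the Fourier basis of the cell. Take the scalar product of (S12) with $\phi_L$ and use $A\phi_L=0$. This gives the classical Fourier coefficients $\bar\rho\,p_Re^{-|R|^2/2}$ of $|\phi_L|^2$, where $\bar\rho$ is its mean. Using (S12) once more,

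$$
U(s)\,|\phi_L|^2\phi_L=\bar\rho\,e^{-is}\sum_{R}e^{-|R|^2}\exp\big(Re^{-2is}A^\dagger\big)\phi_L .
$$

Differentiating at the origin, and using that $\sigma'$ is even, gives $\kappa/c^{(0)}=\bar nK(\tau-s)$. The sums converge because $|\sigma'(w)|\le C(1+|w|)e^{|w|^2/2}$. With (S11), this proves Eqs. (11) and (12).

Equation (13) follows by applying $\operatorname{Im}(\partial_\tau+2i)$ to Eq. (11) term by term. The coefficients are

$$
K_n=\frac{\sigma^{(n+1)}(0)}{n!}\sum_RR^ne^{-|R|^2},
$$

and they vanish unless $q$ divides $n$. For the square lattice [16],

$$
\sigma'(w)=1-\frac{g_2w^4}{48}-\frac{g_2^2w^8}{17920}+\frac{69\,g_2^3w^{12}}{8\cdot12!}+\dots,\qquad g_2\simeq\frac{189.07}{\pi^2}.
$$

The lattice sums for $n=4,8,12$ are $0.1432\,\pi^2$, $0.2953\,\pi^4$ and $-0.234\,\pi^6$, which give the quoted values.

Two sum rules hold for both lattices:

$$
\sum_nK_n=0,\qquad \sum_n\frac{K_n}{n+1}=1. \tag{S13}
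$$

The first states that $K(0)=0$, which is true because $|\phi_L|^2\phi_L$ has zero slope at the core. The second sum equals $1+\sum_{R\ne0}e^{-|R|^2}\sigma(R)/R$, and $\sigma$ vanishes on $\Lambda$.

For $\Gamma=0$, Eq. (S13) gives $\int_0^{\pi/2}(1-e^{-2is})K(s)\,ds=\pi\beta/2+i$. Also $K(\pi/2)=K(0)=0$. Hence

$$
\zeta(\pi/2)=1+\mu-i\pi\beta\mu/2,\qquad \zeta'(\pi/2)=-i .
$$

With Eqs. (9) and (S7), this proves Eq. (14). The table follows from the integrated form of Eq. (13),

$$
\chi=1+\mu\sum_{n>0}K_n\Big[\frac{n-1}{n}(1-\cos2n\tau)-\frac{n}{n+1}\big(1-\cos2(n+1)\tau\big)\Big],
$$

together with (S13).

For $\Gamma>0$, Eq. (11) gives

$$
\zeta(\pi/2)=1-i\int_0^{\pi/2}\mu(s)(1+e^{2is})K(-s)\,ds+O(\mu^2).
$$

Comparing $c^{(1)}$ with $\delta c=2\gamma\tau^2$ shows that $K'(0)=4i|c_0|^2/\bar n$. For large $\Gamma$ the integral is dominated by small $s$, and the term linear in $g$ is $-8g|c_0|^2/\Gamma^2+O(\Gamma^{-3})$, as stated in the main text.
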